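# Fusion Rules and Conditional Dissipation in Turbulent Advection with General Velocity Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ching, L'vov and Procaccia proposed that the fusion rule for scalar increments holds for general passive and active scalars, with a single dissipative scale, and that the conditional average of the Laplacian is linear. We prove the fusion rule at all orders, as a two-sided bound uniform in the Péclet number, from two properties of the velocity: a limit on the speed of pair separation and a second-order dissipation inequality. We assume no scale invariance, Gaussianity or short correlation time, and we verify both properties for an explicit class of flows. The constants in the dissipative form of the rule are independent of the order. Its coefficients $C_{2n}$ therefore decay like $1/n$ whenever the scaling exponents saturate. This excludes the linear law for such scalars, and we give the estimate that replaces it.

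---

The purpose of this Letter is to derive from the equation of motion the fusion rule that Ref. [1] tested experimentally, and to determine what it implies for conditional statistics. We first recall the setting. The scalar obeys

$$
\partial_tT+u\cdot\nabla T=\kappa\nabla^2T,\qquad \nabla\cdot u=0, \tag{1}
$$

in $d\ge2$ dimensions. The velocity may depend on $T$. The pair $(u,\nabla T)$ is statistically stationary and homogeneous, as under an imposed mean gradient. For each $\kappa>0$ the fields are smooth in space and $u$ and $\nabla T$ are bounded, with no uniformity in $\kappa$ required. We also allow $u$ to contain impulses, meaning instantaneous smooth shears.

Write $\delta_rT=T(x+r)-T(x)$, $\chi=\kappa|\nabla T|^2$ and $\epsilon=\langle\chi\rangle>0$. For a convex function $\phi$ define

$$
S_\phi(r)=\langle\phi(\delta_rT)\rangle,\qquad
J_\phi(r)=\big\langle\phi''(\delta_rT)\,[\chi(x)+\chi(x+r)]\big\rangle . \tag{2}
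$$

For $\phi(x)=x^{2n}$ we write $S_{2n}$ and $J_{2n}$, so that $J_2=4\epsilon$. Up to its sign and the molecular term $2\kappa\nabla^2S_{2n}$, which is dropped in the inertial range, $J_{2n}$ is the dissipative term of the balance equation in [1].

The fusion rule [2] says that the correlation of an increment at scale $\rho$ with increments at a larger scale $R$ behaves like $S_2(\rho)S_{2n}(R)/S_2(R)$. In [1] it was further assumed that, for any velocity statistics, this correlation crosses over to smooth behavior at a scale independent of $n$ and $R$. This led to

$$
J_{2n}(R)=nC_{2n}J_2\,S_{2n}(R)/S_2(R). \tag{3}
$$

A factorization hypothesis then gave the linear law

$$
\kappa\langle\nabla^2T\,|\,\delta_rT\rangle=\epsilon\,\delta_rT/S_2(r), \tag{4}
$$

which forces $C_{2n}=1$.

These statements are best understood for Kraichnan's Gaussian, white-in-time velocity [3,4], where the balance equation closes. There $S_{2n}\propto R^{\zeta_{2n}}$ gives (3) with $nC_{2n}=\zeta_{2n}(\zeta_{2n}+d-\zeta_2)/d\zeta_2$, and expansions [5,6] and simulations [7] contradict $C_{2n}=1$. For other flows, the derivations known to us assume a universal or multiplicative structure of the cascade at all orders [2,8].

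Rigorous results for velocities with memory are recent. Fefferman and Mayboroda proved Richardson dispersion and anomalous dissipation for a swept-eddy model [9], and De Lellis proved a second-order Obukhov–Corrsin bound for it [10]. Armstrong and Zahedi obtained anomalous exponents to leading order for steady flows with a small Hurst exponent [11]. Here we show that suitable second-order information already implies the fusion rule at every order.

Let $\omega_t(r)=\sup_{|x-x'|\le r}|u(x,t)-u(x',t)|$. Let $\mathcal P_s$ denote the past at time $s$, that is, a translation-invariant $\sigma$-algebra that determines $T(\cdot,s)$. We assume that there are a turnover time $\tau(r)$, defined for $0<r\le L$, and a constant $A\ge1$ such that the following hold almost surely for each $s$ and $r$.

**(I)** Pairs separate no faster than the turnover time allows:

$$
\kappa\tau(r)\le Ar^2,\qquad \int_s^{s+\tau(r)}\omega_t(r)\,dt\le Ar .
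$$

**(II)** If $\kappa\tau(r)<r^2/A$, then for every $\theta\in L^2(\mathbb R^d)$,

$$
\mathbb E\big[\|\theta\|^2-\|P\theta\|^2\,\big|\,\mathcal P_s\big]\ge A^{-1}\operatorname*{avg}_{|y|\le r}\|\delta_y\theta\|^2 .
$$

Here $P$ evolves a passive blob $\theta$ by (1) from $s$ to $s+\tau(r)$, and $\|\cdot\|$ is the $L^2$ norm.

A velocity with $|\delta_ru|\le U|r|^h$ satisfies (I) when $\tau(r)$ is a multiple of $\min(r^{1-h}/U,\,r^2/\kappa)$. Condition (II) says that structure of size $r$ loses a fixed fraction of its variance in one turnover time, on average, whatever the history. Neither condition involves higher moments of the scalar.

We average over separations with the probability density $w_R\propto e_R$, where $e_R(r)=e^{-|r|/R}$. Thus $\bar S_\phi(R)=\int w_RS_\phi$ and $\bar J_\phi(R)=\int w_RJ_\phi$. The fused correlation is

$$
F_{2n}(\rho,R)=\iint w_\rho(y)\,w_R(r)\,\big\langle(\delta_yT)^2(\delta_rT)^{2n-2}\big\rangle\,dy\,dr .
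$$

In [1] the rule is written for $\langle\delta_yT(\delta_rT)^{2n-1}\rangle$. By Taylor's formula, $2n$ times that quantity is $S_{2n}(r)-S_{2n}(r-y)$ plus a positive remainder comparable to $\langle(\delta_yT)^2[(\delta_rT)^{2n-2}+(\delta_rT-\delta_yT)^{2n-2}]\rangle$. The function $F_{2n}$ measures this remainder. Below, $\lesssim$ and $\asymp$ involve constants depending only on $d$ and $A$, and a subscript $n$ allows dependence on $n$.

**Theorem.** *Assume (I) and (II). There is $\Lambda=\Lambda(d,A)$ such that, for all $0<\rho\le R\le L/\Lambda$ and all $n\ge1$,*

$$
F_{2n}(\rho,R)\asymp_n\frac{\bar S_2(\rho)}{\bar S_2(R)}\,\bar S_{2n}(R),\qquad \bar S_2(\rho)\asymp\epsilon\,\tau(\rho). \tag{5}
$$

*Moreover, if $\phi=|x|^p$ with $p\ge2$, or $\phi=(|x|-a)_+^2$ with $a\ge0$, then*

$$
\frac{\bar S_\phi(R/\Lambda)}{\bar S_2(R)}\ \lesssim\ \frac{\bar J_\phi(R)}{J_2}\ \lesssim\ \frac{\bar S_\phi(\Lambda R)}{\bar S_2(R)}, \tag{6}
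$$

*with constants independent of $p$ and $a$.*

Equation (5) holds down to $\rho=0$, and its dependence on $\rho$ is always that of $\tau(\rho)$. For Hölder flows the crossover is therefore at $\eta=(\kappa/U)^{1/(1+h)}$, for every $n$ and $R$. This is the property assumed in [1].

The proof uses the stochastic representation of Drivas and Eyink [12]. Fix $\rho\le L$ and put $\tau=\tau(\rho)$. Consider the backward trajectories

$$
dX_t=-u(X_t,s+\tau-t)\,dt+\sqrt{2\kappa}\,dB_t,\qquad X_0=z,\quad 0\le t\le\tau,
$$

where the Brownian motion $B$ is independent of $u$ and $T$. For each noise path, $z\mapsto X_t$ preserves volume. Integrals over a base point will be taken per unit volume and averaged over the ensemble. Since displacements are bounded for each noise path, this change of variables is allowed in them.

Set $b=1+\max_t|\sqrt{2\kappa}B_t|/\rho$. By (I), $b$ has a Gaussian tail depending only on $d$ and $A$. Let $Z_t$ be the separation of two trajectories whose noises have sizes $b$ and $b'$. Since $\omega_t(|Z|)\le(1+|Z|/\rho)\omega_t(\rho)$, Gronwall's inequality gives, in either order of the times,

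$$
|Z_t|\le\Gamma\,[\,|Z_{t'}|+\rho(b+b')\,],\qquad\Gamma=2e^A. \tag{7}
$$

Consequently

$$
e_\lambda(Z_{t'})\le e^{\Gamma(b+b')}\,e_{\Gamma\lambda}(Z_t)\qquad(\lambda\ge\rho/\Gamma). \tag{8}
$$

We also use the elementary bound

$$
e_\lambda(y)e_\mu(r)\le e_{2\lambda}(y)e_{2\mu}(r-y')\qquad(\lambda\le\mu,\ |y'|\le|y|). \tag{9}
$$

For trajectories $X^i$ with independent noises, the values $T_i=T(X^i_t,s+\tau-t)$ are orthogonal martingales. Itô's formula gives

$$
\mathbb E_B\,\Phi\big|_{t=\tau}-\Phi\big|_{t=0}=\mathbb E_B\int_0^\tau\sum_i\frac{\partial^2\Phi}{\partial T_i^2}\,\chi(X^i_t,s+\tau-t)\,dt . \tag{10}
$$

We first bound the dissipation from above, using only (I). Take $\rho=R$ and $\Phi=\phi(T_1-T_2)\ge0$. Multiply (10) by $e_R(z_1-z_2)$, discard the term at $t=0$, and integrate. Use (8) to move the weight to time $\tau$ on the left and to time $t$ on the right. After changing variables, the noise enters only through $\mathbb E\,e^{\pm\Gamma(b+b')}\asymp1$. Stationarity then gives

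$$
\tau(R)\,\bar J_\phi(R/\Gamma)\lesssim\bar S_\phi(\Gamma R). \tag{11}
$$

For two scales $\rho\le R$ we use three points. Put $\sigma=T_1-T_2$, $\alpha=T_1-T_3$ and

$$
\Phi=\sigma^2\alpha^{2n-2}+K_n\sigma^{2n}.
$$

Its second derivatives in $T_2$ and in $T_3$ are nonnegative. In its second derivative in $T_1$, the only term of indefinite sign is $4(2n-2)\sigma\alpha^{2n-3}$. By Young's inequality we can choose $K_n$ so that $\partial^2\Phi/\partial T_1^2\ge\alpha^{2n-2}$. Also,

$$
\Phi\lesssim_n\sigma^2\big[(T_1-T_3)^{2n-2}+(T_2-T_3)^{2n-2}\big].
$$

Repeat the previous argument with the weight $e_\rho(z_1-z_2)e_R(z_1-z_3)$. In the second term of the last bound, exchange the roles of points 1 and 2 by means of (9). This yields

$$
\tau(\rho)\,\bar J_{2n}(R/\Gamma)\lesssim_nF_{2n}(2\Gamma\rho,2\Gamma R). \tag{12}
$$

The reverse bounds are harder. High moments are governed by rare configurations, whereas (II) concerns the total variance of a blob. We convert (II) into a local Poincaré inequality, which can be applied to nonlinear functions of $T$. It plays the role that the coarse-grained Poincaré inequality plays in [13].

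Suppose that $\kappa\tau(\rho)<\rho^2/A$, and choose units with $\rho=1$. Let $X$ and $X''$ start from the same point $z$ with independent noises. Volume preservation gives

$$
\|\theta\|^2-\|P\theta\|^2=\tfrac12\,\mathbb E_B\int|\theta(X_\tau)-\theta(X''_\tau)|^2dz. \tag{13}
$$

For $M\ge1$ define a symmetric measure $\nu$ by

$$
\iint f\,d\nu=\mathbb E\Big[\mathbf 1_{\{b,b''\le M\}}\int f(X_\tau,X''_\tau)\,dz\,\Big|\,\mathcal P_s\Big].
$$

Its marginals are at most Lebesgue measure, and by (7) it is supported on $|x-x'|\le2\Gamma M$. Let $\psi(x)=e_M(x-x_0)$. We claim that, for a suitable $M=M(d,A)$, every $x_0$ and every $g$ of polynomial growth,

$$
\iint\psi(x)\psi(x')|g(x)-g(x')|^2dx\,dx'\lesssim\iint\psi(x)|g(x)-g(x')|^2d\nu. \tag{14}
$$

To prove this, write $|E|_\psi=\int_E\psi$ and let $E$ be a set that carries at most half of the total weight. Apply (II) and (13) to $\theta=\sqrt\psi\,\mathbf 1_E$, using

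$$
\theta(x)-\theta(x')=\sqrt{\psi(x)}\,[\mathbf 1_E(x)-\mathbf 1_E(x')]+\mathbf 1_E(x')\,[\sqrt{\psi(x)}-\sqrt{\psi(x')}\,].
$$

The square of the last term is at most $M^{-2}\psi(x')\mathbf 1_E(x')|x-x'|^2e^{|x-x'|}$. By (7) and volume preservation, it contributes $O(M^{-2})|E|_\psi$ to either side of (II). The event $\max(b,b'')>M$ has probability $O(M^{-2})$ and contributes the same order. Hence, with constants independent of $M$,

$$
\operatorname*{avg}_{|y|\le1}\int\psi\,|\delta_y\mathbf 1_E|\ \lesssim\ \iint\psi(x)|\mathbf 1_E(x)-\mathbf 1_E(x')|\,d\nu+M^{-2}|E|_\psi. \tag{15}
$$

Every log-concave probability measure satisfies Cheeger's inequality [14]. For our weight, scaling puts it in the form

$$
\min_c\int\psi|f-c|\lesssim M\int\psi|\nabla f|.
$$

Take for $f$ a mollification of $\mathbf 1_E$ on the unit scale, for which $|f-\mathbf 1_E|+|\nabla f|\lesssim\operatorname{avg}_{|y|\le1}|\delta_y\mathbf 1_E|$. Since $\min_c\int\psi|\mathbf 1_E-c|=|E|_\psi$, the left side of (15) is $\gtrsim M^{-1}|E|_\psi$. For large $M$ this exceeds the error term. We fix such an $M$, large enough also that $b\le M$ with probability at least $1/2$, and obtain

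$$
|E|_\psi\lesssim\iint\psi(x)|\mathbf 1_E(x)-\mathbf 1_E(x')|\,d\nu .
$$

We now follow Cheeger's argument. Let $g_0$ be a median of $g$ for the weight $\psi$, and let $f=(g-g_0)_\pm$. Integrate the last inequality over the level sets of $f^2$ and apply the Cauchy–Schwarz inequality:

$$
\int\psi f^2\lesssim\iint\psi(x)|f^2(x)-f^2(x')|\,d\nu\lesssim\Big(\iint\psi(x)|f(x)-f(x')|^2d\nu\Big)^{1/2}\Big(\int\psi f^2\Big)^{1/2}.
$$

Here we used the bounds on the marginals and on the support of $\nu$. Adding the results for the two signs bounds $\int\psi(g-g_0)^2$ by the right side of (14), which proves the claim.

Next let $\Theta$ be one of the nonnegative convex functions $(\pm x)_+^{p/2}$ or $(\pm x-a)_+$. With $T_i=T(x_i,s)$, define

$$
V_\Theta(\rho,R)=\iint w_\rho(x_2-x_1)\,w_R(x_3-x_1)\,\big\langle[\Theta(T_1-T_3)-\Theta(T_2-T_3)]^2\big\rangle\,dx_2\,dx_3 .
$$

We show that, for $\rho\le R$ and $\Lambda_0=2M\Gamma^2$,

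$$
V_\Theta(\rho,R)\lesssim\tau(\rho)\,\bar J_{\Theta^2}(\Lambda_0R). \tag{16}
$$

The function $g(x)=\Theta(T(x,s)-T(x_3,s))$ is known at time $s$, so it may be inserted in (14). This is the step that admits active scalars. Multiply (14) by $e_{2MR}(x_0-x_3)$ and integrate over $x_0$ and $x_3$. On the left, the region $|x_0-x|\le1$ alone gives $\gtrsim R^dV_\Theta$. On the right, the $x_0$ integral is $\lesssim e_{2MR}(x-x_3)$.

Now substitute $x_3=Y_\tau(z')$, where $Y$ is a third trajectory whose independent noise is restricted to $b'\le M$. By (8), the weight $e_{2MR}(X_\tau-Y_\tau)$ is $\lesssim e_{2M\Gamma R}(z-z')$. The restrictions on the noises can then be dropped.

Let $D_t$ be the difference between the scalar values along $X$ and $Y$, and let $D''_t$ be the same for $X''$ and $Y$. The remaining factor is twice the mean variance of $\Theta(D_\tau)$ at fixed $Y$. Therefore

$$
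\mathbb E_B[\Theta(D_\tau)-\Theta(D''_\tau)]^2\le2\operatorname{Var}_B\Theta(D_\tau)\le2\big[\mathbb E_B\Theta^2(D_\tau)-\Theta^2(D_0)\big].
$$

The last step is Jensen's inequality, $\mathbb E_B\Theta(D_\tau)\ge\Theta(D_0)\ge0$. By (10), the final bracket is the dissipation of $\Theta^2$ along the pair. Integrating it against $e_{2M\Gamma R}(z-z')$ and using (8) once more gives (16).

In the remaining case, $\kappa\tau(\rho)\ge\rho^2/A$, condition (II) is not needed. Write the difference in $V_\Theta$ as a line integral from $x_1$ to $x_2$. The Cauchy–Schwarz inequality, the bound $2\Theta'^2\le(\Theta^2)''$ and (9) give $V_\Theta\lesssim(\rho^2/\kappa)\bar J_{\Theta^2}(2R)$. This implies (16), because $R^d\bar J(R)$ increases with $R$.

Two consequences of (16) complete the proof. First take $\Theta_\pm=(\pm x)_+^n$. Since $\sum_\pm[\Theta_\pm(\alpha)-\Theta_\pm(\alpha-\sigma)]^2\gtrsim_n\sigma^2\alpha^{2n-2}$, we get

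$$
F_{2n}(\rho,R)\lesssim_n\tau(\rho)\,\bar J_{2n}(\Lambda_0R). \tag{17}
$$

Second, take $\rho=R$ and $\Theta_\pm(x)=\sqrt{\phi(x)}\,\mathbf 1_{\{\pm x>0\}}$. For a fixed realization of $T$, draw $x_1,x_2,x_3$ independently with density $w_{R/3}$, and let $f=\Theta_+(T_1-T_3)$. By exchangeability, $f$ vanishes with probability at least $1/2$. Hence

$$
\operatorname{Var}f\ge\tfrac12\mathbb Ef^2=\tfrac14\mathbb E\,\phi(T_1-T_3).
$$

The Efron–Stein inequality [15] bounds $\operatorname{Var}f$ by half the sum of the mean square changes of $f$ when $x_1$ or $x_3$ is resampled. We have

$$
\prod_{i=1}^3e_{R/3}(x_i)\le e_R(x_1)\,e_R(x_2-x_1)\,e_R(x_3-x_1),
$$

so the ensemble averages of these two changes are $\lesssim V_{\Theta_+}$ and $\lesssim V_{\Theta_-}$. Finally, $w_{R/3}*w_{R/3}\gtrsim w_{R/3}$. Thus, uniformly in $\phi$,

$$
\bar S_\phi(R/3)\lesssim\tau(R)\,\bar J_\phi(\Lambda_0R). \tag{18}
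$$

Minkowski's inequality gives $\bar S_{2n}(kR)\le k^{2n}\bar S_{2n}(R)$ for integers $k$, and $R^d\bar S_\phi(R)$ increases with $R$. A bounded dilation therefore changes $\bar S_{2n}$ by a factor $\asymp_n1$. For $\phi=x^2$ we have $\bar J_\phi=4\epsilon$, so (11) and (18) give $\bar S_2\asymp\epsilon\tau$. In particular, a bounded dilation changes $\tau$ by a bounded factor.

Inserting this in (11) and (18) proves (6), and hence $\bar J_{2n}\asymp_n\epsilon\bar S_{2n}/\bar S_2$. Then (17), together with (12) at the scales $\rho/2\Gamma$ and $R/2\Gamma$, proves (5). ∎

We turn now to a class of flows for which (I) and (II) can be verified. Take $d=2$ and $0<h<1$. Let $v$ be any smooth, stationary, homogeneous, incompressible random field on the unit torus with $|\delta_rv|\le U|r|^h$. Its time correlations are arbitrary. We add to it independent random kicks.

Choose, in this order, a small number $q$, a large integer $m$ and a small $U$. The last choice only fixes the unit of time. Put $\ell_j=m^{-j/(1-h)}$ and $\tau_j=m^{-j}$. Let $N$ be the largest level with $\sqrt{\kappa\tau_N}\le q^2\ell_N$, and take $\kappa$ small enough that $N\ge2$. Kicks occur at the multiples of $\tau_N$, counted from a time origin uniform in $[0,\tau_1]$. A kick has level $j$ if $j\ge1$ is the least index for which its time is a multiple of $\tau_j$.

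A level-$j$ kick consists of two shears along the two axes, in random order. For each shear, divide the transverse circle into equal cells of length $a_j\in[q\ell_{j+1}/2,\,q\ell_{j+1}]$, with a uniform random offset. On a plateau covering the central fraction $1-q$ of each cell, the displacement is an independent uniform variable in $[-\ell_j,\ell_j]$. Between plateaus we interpolate smoothly, with a slope bounded independently of $j$.

With an imposed mean gradient, a stationary scalar exists, because its periodic part has a bounded source and diffusion contracts it exponentially. We include all of $v$ and the time origin in $\mathcal P_s$. Set $\tau(r)=3\tau_j$ for $\ell_j\le r<\ell_{j-1}$ and $2\le j\le N$. Set $\tau(r)=\tau_N(r/\ell_N)^2$ for $r<\ell_N$, and take $L=\ell_1/2$.

Condition (I) holds because a window contains at most four kicks of level $\le j$, while the finer kicks contribute $O(\sum_{i\ge1}m^i\ell_{j+i})$. For $r<\ell_N$ there are at most two kicks and $\kappa\tau(r)\asymp r^2$, so (II) is void there once $A$ is large.

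To check (II) at larger scales, follow two particles backward in time, measuring distance in the maximum norm on the torus. Call the time between consecutive multiples of $\tau_j$ a $j$-interval. We use two facts.

First, a level-$j$ kick turns any distance $\ge q\ell_{j+1}$ into a distance $\ge2q\ell_j$, except with probability $O(q)$. Indeed, apart from an event of that probability, both particles lie on plateaus in both shears. If they share a plateau in the first shear, their separation is unchanged and its component along that shear is at least $a_j$. They then lie on different plateaus in the second. In either case, one component of the final separation has received the difference of two independent uniform variables.

Second, during a $j$-interval a distance $\ge2q\ell_j$ stays above $q\ell_j$, except with probability $O(q)$. The finer kicks move the particles by $O(m^{-h/(1-h)}\ell_j)$, the noise typically by $O(q^2\ell_j)$, and $v$ changes such a separation by $O(U\ell_j)$.

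Let $p_j$ be the largest probability, over initial pairs, of ending a $j$-interval at a distance below $q\ell_{j+1}$. An $N$-interval contains no kicks, and $\sqrt{\kappa\tau_N}>q^2\sqrt m\,\ell_{N+1}$. For a pair that ends so close and has noise below $q\ell_N$, the relative drift is $O(U\ell_N)\le q\ell_{N+1}$. The Gaussian density of the noise then gives $p_N=O(q)+O(q^{-2}m^{-1})\le1/4$.

A $(j-1)$-interval ends with three $j$-intervals separated by two level-$j$ kicks, which provide two attempts at separation. The two facts give

$$
p_{j-1}\le[\,p_j+O(q)\,]^2+O(q).
$$

Hence $p_j\le1/4$ at all levels.

Now consider a level-$j$ kick and the $j$-interval that follows it, and start both backward particles at $z$. With probability at least $1/2$ they reach the kick at a distance $\ge a_j$, and within $\ell_j/4$ of the point $z^0$ to which $v$ alone carries $z$. With conditional probability at least $1/2$, the first shear finds them in different cells. If they lie on plateaus, and that shear leaves them $a_j$ apart along its direction, all four displacements are independent and uniform.

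Let $Q$ be the square of side $\ell_j$ centered at $z^0$. The law of the two end points thus dominates a fixed multiple of the uniform law on $Q\times Q$, outside a strip $|x_i-x_i'|<a_j$. For any two points of $Q$, at least half of the points of $Q$ lie outside the strips of both. By the triangle inequality, the mean square difference of $\theta$ at the end points controls the variance of $\theta$ on $Q$. Since $z\mapsto z^0$ preserves volume, (13) gives the inequality in (II) for this stretch of time.

Every window $[s,s+3\tau_j]$ contains such a stretch, starting at some $s'>s$. Let $\theta'$ be the blob just before $s'$, and let $X$ be the backward flow from $s'$ to $s$. Then $\mathbb E_B\|\theta\circ X-\theta'\|^2=\|\theta\|^2-\|\theta'\|^2$. Change variables with a common noise in the bounded range $b\le M$, and use (7) and the triangle inequality. This gives

$$
\operatorname*{avg}_{|y|\le r}\|\delta_y\theta\|^2\lesssim\operatorname*{avg}_{|y|\le r}\|\delta_y\theta'\|^2+\|\theta\|^2-\|\theta'\|^2 .
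$$

Dissipation is additive in time, so (II) follows with $A$ independent of $\kappa$. The theorem therefore holds unconditionally for these flows. In their inertial range $\bar S_2\asymp\epsilon R^{1-h}$, which includes the Kolmogorov value $h=1/3$.

We come finally to conditional statistics. For $\phi=(|x|-a)_+^2$, Eq. (6) concerns the dissipation carried by increments that exceed a threshold. After averaging over separations, and up to the dilation by $\Lambda$, it states that

$$
\big\langle\chi\,\mathbf 1_{\{|\delta T|>a\}}\big\rangle\asymp\frac{\epsilon}{S_2}\,\big\langle(|\delta T|-a)_+^2\big\rangle, \tag{19}
$$

uniformly in $a$. The linear law (4), integrated by parts, would instead give $(\epsilon/S_2)\langle|\delta T|\,(|\delta T|-a)_+\rangle$. The two expressions agree at $a=0$. They separate in a rapidly decaying tail, where the typical overshoot $|\delta T|-a$ is much smaller than $a$.

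The same difference appears in the coefficients. Define $\bar C_{2n}$ by (3) with averaged quantities. If $\bar S_{2n}\propto R^{\zeta_{2n}}$ in the inertial range, then (6) gives

$$
\frac{\Lambda^{-\zeta_{2n}}}{n}\ \lesssim\ \bar C_{2n}\ \lesssim\ \frac{\Lambda^{\zeta_{2n}}}{n}. \tag{20}
$$

For pure power laws, $\bar C_{2n}/C_{2n}$ is a ratio of Euler gamma functions, which is bounded above and below when the exponents are bounded. Thus, if the exponents saturate, $C_{2n}$ is of order $1/n$, and (4) cannot hold. Saturation has been reported in simulations of both passive advection [16,17] and convection [18]. The slow decrease of $C_{2n}$ with $n$ seen in [1], and tentatively ascribed there to limited accuracy, is in the direction that (20) then requires.

The result has three limits. It gives bounds up to constants, after averaging over separations, and does not give the values of $C_{2n}$. It treats the fusion of a single pair of points, which is the case needed for the balance equation. For Navier–Stokes flows, (I) and (II) remain hypotheses, and (I) excludes velocity increments that persistently exceed their typical scaling. For the model of [9], (I) follows from its Hölder bound, so the fusion rule at all orders is reduced to the single second-order inequality (II), which we have not verified there.
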